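\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\mathbf T}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\DdR}{\mathbf D_{\mathrm{dR}}}
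\newcommand{\Lalg}{\mathscr L^{\mathrm{alg}}_{\I,\bxi}}
\newcommand{\Lan}{\mathscr L^{\mathrm{an}}_{\I,\bxi}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\hatotimes}{\mathbin{\widehat\otimes}}
\newcommand{\smallmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}

\begin{document}

\title[Coleman power series of big Heegner points]{Coleman power series of quaternionic big Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the explicit reciprocity law of Longo, Magrone and Walchek, which relates big Heegner points on Shimura curves to the anticyclotomic $p$-adic $L$-function of a Hida family. Locally at $p$, a big Heegner point is a norm-compatible system of units. We compare its Coleman power series with the Abel--Jacobi map on one Serre--Tate disc. The proof uses no Coleman integration, no semistable models and no $\Lambda$-adic Eichler--Shimura theory.
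\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the explicit reciprocity law for big Heegner points on Shimura curves, the main theorem of Longo--Magrone--Walchek \cite[Theorem 6.3]{LMW}.

Big Heegner points were defined by Howard \cite{How} on modular curves, and by Fouquet \cite{Fou} and Longo--Vigni \cite{LV} on Shimura curves. Castella \cite{Cas13,Cas20} showed that a Perrin-Riou logarithm sends Howard's classes to a $p$-adic $L$-function interpolating those of \cite{BDP,CH}, and \cite{LMW} carries his method over to Shimura curves. The central step there is a formula for the Abel--Jacobi map in terms of Coleman primitives. It is proved with semistable models, rigid and log-crystalline cohomology, and a computation of residues. For modular curves one can also go through higher weights \cite{JLZ,Ota}, using generalized Heegner cycles and the formula of \cite{BDP,CH}, which again rests on Coleman integration.

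The result is the equality (Theorem \ref{main})
\begin{equation}\label{intro}
\Lalg=-\frac{\sigma_{-1,\p}}{\sqrt{-D_K}}\cdot\Lan
\qquad\text{in }\widetilde\I[[\widetilde\Gamma_\infty]].
\end{equation}
Here $\I$ is a branch of a Hida family, $K$ is an imaginary quadratic field satisfying the generalized Heegner hypothesis in which $p=\p\bar\p$ splits, $\widetilde\Gamma_\infty$ is the Galois group over $K$ of the ring class field of conductor $cp^\infty$, and $\bxi$ is a family of anticyclotomic characters. The left side is the Perrin-Riou logarithm of the big Heegner point. The right side is built from Serre--Tate expansions at CM points. The unit in \eqref{intro} is exactly the one computed in \cite[Proposition 6.2]{LMW}; it is printed without the minus sign in \cite[Theorem 6.3]{LMW}, see Remark \ref{sign}.

The proof goes as follows. Over the maximal unramified extension of $\Q_p$, Kummer theory turns the big Heegner point into a norm-compatible system of units $(u_n)$. Its Coleman power series $g$ satisfies $g(\zeta_{p^n})=\varphi^n(u_n)$, where $\varphi$ is the Frobenius. On the other hand, $\varphi^n$ moves the Heegner point of conductor $cp^n$ to the point $\zeta_{p^n}$ of a Serre--Tate disc which does not depend on $n$. This disc maps to the formal group of the Jacobian, so logarithms of its points are found by integrating a power series term by term. Hence, in weight $2$, a normalized $\log g$ agrees at almost all $p$-power roots of unity with a primitive of the Serre--Tate expansion. After $p$-depletion both series are bounded, so they are equal, and this gives \eqref{intro}.

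In this way the N\'eron mapping property (Lemma \ref{tiny}) replaces the whole of \cite[\S5]{LMW}. The Perrin-Riou map comes directly from Coleman power series, without the big logarithms of \cite{Och,LZ} and without denominators. The argument also proves that the measures defining $\Lan$ exist, so it does not rely on the quaternionic Ohta theory of \cite{LMW2}. We never evaluate $\Lan$ at a character. Gauss sums occur only in Proposition \ref{interp}, which checks that our $\Lalg$ is that of \cite{LMW} and is not used in the proof of \eqref{intro}.

The ingredients have precedents. The model for the argument is the construction of the Katz $p$-adic $L$-function from elliptic units \cite{dS}. The idea that the Serre--Tate expansion of a Coleman primitive serves as a Coleman power series for Heegner cycles is due to Kobayashi \cite{Kob20,Kob23}, who works with a single modular form. For a fixed form of weight $2$, Liu--Zhang--Zhang \cite{LZZ} work directly with logarithms on abelian varieties, and Burungale--Tian \cite[\S4.5]{BT} compare elliptic logarithms with toric periods by a short argument on the residue discs of the ordinary locus. Integration on a residue disc at a prime of bad reduction is familiar from Chabauty's method \cite{LT}. Our contribution is to show that one disc and Coleman's power series theorem suffice for the whole Hida family. We do not revisit the applications given in \cite[\S\S6.4--6.5]{LMW}.

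\section{Notation and assumptions}

Fix an odd prime $p$, an integer $N\geq1$ prime to $p$, and embeddings of $\overline\Q$ in $\C$ and $\C_p$. Let $K$ be an imaginary quadratic field of discriminant $-D_K$ prime to $Np$. Assume that $p=\p\bar\p$ splits in $K$, with $\p$ induced by the embedding in $\C_p$, so that $\sqrt{-D_K}\in\Z_p^\times$. Assume that $N=N^+N^-$, where $N^+\geq4$ is a product of split primes and $N^-$ is a product of a positive even number of distinct inert primes.

\subsection{Class fields}
The reciprocity maps $\rec$ of $K$ and $\rec_\p$ of $K_\p=\Q_p$ are normalized geometrically. Fix a generator $(\zeta_{p^n})_n$ of $\Z_p(1)$ and put
\[W=W(\overline{\mathbb F}_p),\qquad F=W[1/p],\qquad F_n=F(\zeta_{p^n}).\]
For $b\in\Z_p^\times$, the element $\sigma_b=\sigma_{b,\p}=\rec_\p(b)$ fixes $F$ and sends $\zeta_{p^n}$ to $\zeta_{p^n}^b$. The element $\varphi=\rec_\p(p)^{-1}$ is the arithmetic Frobenius on $F$ and fixes $\zeta_{p^n}$. For a finite extension $E/\Q_p$, these automorphisms act on $F_n\otimes E=F_n\otimes_{\Q_p}E$ through the first factor.

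Let $c\geq1$ be prime to $pND_K$. Write $\mathcal O_c\subset K$ for the order of conductor $c$, $H_{cp^n}$ for the ring class field of conductor $cp^n$, and $L_n\subset F_n$ for its closure in $\C_p$. Put $\widetilde\Gamma_\infty=\Gal(H_{cp^\infty}/K)$ and $\Gamma_\infty=\Gal(H_{cp^\infty}/H_c)$. The map $b\mapsto\sigma_b$ is a surjection $\Z_p^\times\to\Gamma_\infty$, along which we push measures forward. Its kernel has order $w_c=\#\mathcal O_c^\times/2$, which is prime to $p$. (In \cite[\S4.1]{LMW} the two groups are identified, which is the case $w_c=1$.) In particular $\Gal(F_{n+1}/F_n)=\Gal(L_{n+1}/L_n)$ for $n\geq1$.

\subsection{Shimura curves}
Let $B$ be the quaternion algebra over $\Q$ of discriminant $N^-$. Fix a maximal order $\mathcal O_B$, an isomorphism $\mathcal O_B\otimes\Z_p\simeq\mathrm M_2(\Z_p)$ and an embedding $\iota_K\colon K\hookrightarrow B$. A matrix over $\Q_p$ is viewed in $\widehat B^\times$ at the place $p$. Let $X_m/\Q$ be the Shimura curve whose level group is of Eichler level $N^+$ away from $p$, and at $p$ consists of the matrices congruent to $\smallmat1*0*$ modulo $p^m$. Let $J_m$ be its Jacobian.

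For $g\in\widehat B^\times$ write $[g]$ for the CM point $[(\iota_K,g)]$ of any $X_m$. Hecke operators act covariantly on divisors and Jacobians. The operator $U_p$ and Shimura's reciprocity law are given by
\begin{equation}\label{shimura}
U_p[g]=\sum_{j=0}^{p-1}\bigl[g\smallmat pj01\bigr],\qquad
\rec(a)[g]=[ag]\quad(a\in\widehat K^\times).
\end{equation}

\subsection{Moduli spaces}\label{moduli}
If $A$ is an abelian surface with multiplication by $\mathcal O_B$, let $\mathcal G_A$ be the height $2$ factor of $A[p^\infty]$ cut out by $\smallmat1000$. Then $X_m$ coarsely classifies such surfaces with a tame level structure and a point of order $p^m$ of $\mathcal G_A$. The point $[g]$ is the torus $B_\R/(g\widehat{\mathcal O}_B\cap B)$, with $\mathcal O_B$ acting on the right and the complex structure given by $K\otimes\R=\C$ acting on the left. The two columns $e_1,e_2$ of $g_p$ form a basis of $\Ta_p(\mathcal G_A)$, and the marked point is $p^{-m}e_1$.

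Replacing the marked point by an embedding $\beta\colon\mu_{p^m}\hookrightarrow\mathcal G_A$ gives a second curve $Y_m/\Q$, with Jacobian $J_m'$. We identify $Y_m$ with $X_m$ over $\Q(\zeta_{p^m})$ by $\beta\mapsto\beta(\zeta_{p^m})$. The action of $\sigma\in G_\Q$ on $X_m(\overline\Q)$ is then its action on $Y_m(\overline\Q)$ followed by the diamond operator of $\cyc(\sigma)$.

With $V_1(N^+)$-structure and no level at $p$, the moduli problem is represented by a smooth curve $\mathcal X_0$ over $\Z_p$ \cite[\S2]{Buz}. Adding $\beta$ gives a scheme $\mathcal Y_m$ which is \'etale over $\mathcal X_0$. Indeed, the Cartier dual of $\beta$ is a surjection onto the \'etale group $\Z/p^m\Z$, so it lifts uniquely along nilpotent thickenings. Thus $\mathcal Y_m$ is smooth over $\Z_p$, though not proper, and its generic fiber maps to $Y_m$.

\subsection{Hida families}
Let $f$ be an ordinary $p$-stabilized newform on $\Gamma_0(Np)$ of weight $k_0\equiv2\pmod{2(p-1)}$, whose residual representation is irreducible and $p$-distinguished. Let $\I$ be the branch of the Hida family through $f$, as in \cite[\S2.4]{LMW}, or a finite extension of it. It is a local domain, finite and flat over $\Z_p[[1+p\Z_p]]$. Write $\mathbf a_p\in\I^\times$ for the eigenvalue of $U_p$.

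Let $\fS$ be the set of arithmetic morphisms $\nu\colon\I\to\mathcal O_\nu\subset E_\nu$ of weight $2$ with non-trivial wild character; here $E_\nu/\Q_p$ is finite, with ring of integers $\mathcal O_\nu$. We say that $\nu$ has \emph{level} $m\geq2$ if this character has conductor $p^m$. The number $\nu(\mathbf a_p)$ has complex absolute value $p^{1/2}$ \cite[Theorem 4.6.17]{Miy}, so it is not a root of unity.

For a $p$-adically complete $\Z_p$-module $M$, put $M\hatotimes\I=\varprojlim M\otimes_{\Z_p}\I/\mathfrak b$, the limit being over open ideals. A topological $\Z_p$-basis of $\I$ identifies this with a product of copies of $M$. Set $\widetilde\I=W\hatotimes\I$. A non-zero element of $\I$ lies in only finitely many height one primes. Expanding in an orthonormal $\Z_p$-basis of $W$, we deduce that
\begin{equation}\label{density}
\widetilde\I\longrightarrow\prod_{\nu\in\fS}F\otimes E_\nu\quad\text{is injective.}
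\end{equation}

\begin{remark}
In a few places the text of \cite{LMW} has to be read with the conventions of \cite{LV,CH,Cas20}, on which it is based, and we do so. Irreducibility refers to the global residual representation. The level at $p$ and the reciprocity law are as stated above. The module $\T^+$ below is unramified only after a twist. Finally, $p$-depletions and expansions of differentials refer to the multiplicative Serre--Tate coordinate $t=1+T$ and to $dt/t$.
\end{remark}

\section{Galois representations}

\subsection{Big Galois representations}
Let $\Theta=[\langle\cyc\rangle^{1/2}]\colon G_\Q\to\I^\times$ be the critical character, and put
\[\T=\Bigl(\varprojlim_m\Ta_p(J_m)^{\mathrm{ord}}\Bigr)\otimes_{\mathfrak h^{\mathrm{ord}}_\infty}\I,\qquad\T^\dagger=\T\otimes\Theta^{-1},\]
where $\mathfrak h^{\mathrm{ord}}_\infty$ is the ordinary Hecke algebra. The diamond operator of $\cyc(\sigma)$ acts on $\T$ as $\Theta^2(\sigma)$. A subscript $\nu$ denotes specialization to $E_\nu$. The hypotheses on $f$ enter only through the following standard facts of Hida theory \cite[\S\S5.5, 6]{LV}, which underlie the statement of the theorem.
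\begin{itemize}
\item There is an exact sequence $0\to\T^+\to\T\to\T^-\to0$ of $G_{\Q_p}$-modules with $\T^\pm$ free of rank one over $\I$. The action on $\T^-$ is by the unramified character $\eta$ with $\eta(\varphi)=\mathbf a_p$, and the action on $\T^+$ is by $\eta^{-1}\cyc\Theta^2$.
\item If $\nu\in\fS$ has level $m$, the projection to $\T_\nu$ factors through a Hecke and Galois equivariant map $\pi_\nu\colon\Ta_p(J_m)\to\T_\nu$.
\end{itemize}

Let $\bxi\colon\widetilde\Gamma_\infty\to\I^\times$ be any continuous character such that
\begin{equation}\label{xi}
\bxi(\sigma_b)=b\,\Theta(\sigma_b)\qquad(b\in\Z_p^\times).
\end{equation}
The families of \cite[\S3.4]{LMW} have this property. They are of the form $\lambda'\cdot[\langle\lambda'\rangle^{1/2}]$, where $\lambda'$ is the avatar of an anticyclotomic character of type $(1,-1)$ unramified at $p$, so that $\lambda'(\sigma_b)=b$. Put $\T^\dagger_\bxi=\T^\dagger\otimes\bxi^{-1}$. By \eqref{xi}, the character $\Psi=\eta^{-1}\cyc\Theta\bxi^{-1}$ by which $G_{\Q_p}$ acts on $\T^{\dagger,+}_\bxi$ is unramified.

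\subsection{Differentials and logarithms}\label{diff}
Fix a basis $v$ of $\T^+$; we use it for all twists and specializations of $\T^+$. Both $p$-adic $L$-functions depend on a trivialization $\omega_\I$ of the free rank one $\I$-module $(W\hatotimes\T^+(\cyc^{-1}\Theta^{-2}))^{G_{\Q_p}}$. Extend $\omega_\I$ linearly to $\widetilde\I v$. The choice then amounts to that of a period
\begin{equation}\label{period}
\Omega=\omega_\I(v)\in\widetilde\I^\times,\qquad\varphi(\Omega)=\mathbf a_p^{-1}\Omega.
\end{equation}

We need one result of $p$-adic Hodge theory \cite[Examples 3.10.1, 3.11]{BK}. Let $L/\Q_p$ be finite, and let $V$ be the rational Tate module of an abelian variety over $L$ or of a $p$-divisible formal group over $\mathcal O_L$. Then $\mathbf D_{\mathrm{dR},L}(V)/\Fil^0$ is the Lie algebra, and the Kummer map on $L$-points is the usual logarithm followed by the Bloch--Kato exponential:
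\begin{equation}\label{BK}
\Kum=\exp_V\circ\log.
\end{equation}

Let $\nu\in\fS$ have level $m$, and put $V_\nu=\T_\nu\otimes\Theta_\nu^{-2}$. Over $\Q(\zeta_{p^m})$ the representations $V_\nu$, $\T_\nu$ and $\T_\nu^\dagger$ coincide. By \S\ref{moduli}, $\pi_\nu$ is a $G_\Q$-equivariant map $\Ta_p(J'_m)\to V_\nu$. The line $V_\nu^+$ has character $\eta_\nu^{-1}\cyc$, so our generator of $\Z_p(1)$ identifies $\DdR(V_\nu^+)$ with $E_\nu\cdot\nu(\Omega)^{-1}v$. The quotient $V_\nu^-$ has Hodge--Tate weight $0$. We obtain a linear form
\[\Lie(J'_{m/\Q_p})\xrightarrow{\ \pi_\nu\ }\DdR(V_\nu)/\Fil^0\simeq\DdR(V_\nu^+)\xrightarrow{\ \omega_\I\ }E_\nu,\]
that is, a differential $\omega_\nu\in H^0(Y_{m/\Q_p},\Omega^1)\otimes E_\nu$. This is the differential of the Jacquet--Langlands lift $\mathcal F_\nu$ normalized by $\omega_\I$, since in \cite[\S3.6]{LMW} pairing with that differential is the specialization of $\omega_\I$.

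For a divisor $D$ of any degree on $Y_m$, the divisor $(U_p-p)D$ has degree zero. Put
\[\Kum_\nu(D)=\frac{\pi_\nu\Kum((U_p-p)D)}{\nu(\mathbf a_p)-p},\qquad
\log_\nu(D)=\frac{\log_{\omega_\nu}((U_p-p)D)}{\nu(\mathbf a_p)-p}.\]
Both maps are additive and Galois equivariant. Since $\pi_\nu U_p=\nu(\mathbf a_p)\pi_\nu$, the first is the image under $\pi_\nu$ of the Kummer class of the ordinary projection of $D$, and the second equals $\log_{\omega_\nu}(D)$ when $\deg D=0$.

Let $\cU_n$ be the group of principal units of $F_n$. Kummer theory gives
\begin{equation}\label{kummer}
H^1(F_n,\Z_p(1))=(1-\zeta_{p^n})^{\Z_p}\times\cU_n.
\end{equation}
Over $F$, the bases $v$ and $(\zeta_{p^n})_n$ identify $V_\nu^+$ with $E_\nu(1)$.

\begin{lemma}\label{logs}
Let $n\geq m$ and let $L\subset F_n$ be a finite extension of $\Q_p(\zeta_{p^n})$. Let $z\in H^1(L,V_\nu^+)$, and let $u(z)\in H^1(F_n,E_\nu(1))$ be its restriction.
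\begin{enumerate}
\item We have $u(z)\in\cU_n\otimes_{\Z_p}E_\nu$, and the Bloch--Kato logarithm of $z$ is $\log u(z)\cdot v$.
\item If the image of $z$ in $H^1(L,V_\nu)$ is $\Kum_\nu(D)$ for an $L$-rational divisor $D$, then $\nu(\Omega)\log u(z)=\log_\nu(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Being an unramified twist of $E_\nu(1)$, the representation $V_\nu^+$ is the rational Tate module of a formal torus $\mathcal T$ which becomes $\widehat{\mathbb G}_m\otimes\mathcal O_\nu$ over $W$. We have $H^0(L,V_\nu^+)=0$, and $H^2(L,V_\nu^+)=0$ by local duality because $\eta_\nu$ has infinite order. So $H^1(L,V_\nu^+)$ has dimension $[L:\Q_p]$ over $E_\nu$, and the injective Kummer map $\mathcal T(\mathcal O_L)\otimes\Q\to H^1(L,V_\nu^+)$ is bijective. Now apply \eqref{BK} to $\mathcal T$.

(2) Put $d=\log_\nu(D)\nu(\Omega)^{-1}v\in\mathbf D_{\mathrm{dR},L}(V_\nu^+)$. By the definition of $\omega_\nu$ and \eqref{BK} for $J'_m$, the class $\exp_{V_\nu^+}(d)$ maps to $\Kum_\nu(D)$. The map $H^1(L,V_\nu^+)\to H^1(L,V_\nu)$ is injective because $H^0(L,V_\nu^-)=0$. Hence $z=\exp_{V_\nu^+}(d)$, and we conclude by (1).
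\end{proof}

\subsection{The big Perrin-Riou map}
Put $\partial=s\,d/ds$. Let $E/\Q_p$ be finite, and let $h\in(F\otimes E)[[s-1]]$ be such that $\partial h$ has bounded coefficients. Then $h$ converges for $|s-1|<1$, and $\partial h=\int_{\Z_p}s^y\,d\mu(y)$ for a unique bounded measure $\mu$. Write $\mu_h$ for the restriction of $\mu$ to $\Z_p^\times$.

\begin{lemma}\label{deplete}
For $n\geq2$ we have
\begin{equation}\label{fourier}
\int_{\Z_p^\times}y^{-1}\zeta_{p^n}^y\,d\mu_h(y)=h(\zeta_{p^n})-\frac1p\Tr_{F_n/F_{n-1}}h(\zeta_{p^n}).
\end{equation}
If $h(\zeta_{p^n})\in F\otimes E$ for all large $n$, then $\mu_h=0$.
\end{lemma}

\begin{proof}
The series $\int_{\Z_p^\times}y^{-1}s^y\,d\mu_h$ and $h(s)-\frac1p\sum_{\zeta^p=1}h(\zeta s)$ have the same image under $\partial$. Each has sum zero over the translates $\zeta s$ with $\zeta^p=1$, so they are equal. Setting $s=\zeta_{p^n}$ gives \eqref{fourier}. Under the last hypothesis, the first series has infinitely many zeros in the disc. As it is bounded, it vanishes by Weierstrass preparation on each field factor of $F\otimes E$.
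\end{proof}

Let $\cU_\infty=\varprojlim\cU_n$, with respect to norms. Coleman's theorem \cite{Col} states that for $u=(u_n)\in\cU_\infty$ there is a unique $g_u\in W[[s-1]]^\times$ with
\begin{equation}\label{coleman}
g_u(\zeta_{p^n})=\varphi^n(u_n)\qquad(n\geq1).
\end{equation}
(Accounts such as \cite[I.2.2]{dS} assume a finite residue field. This serves only to extract a convergent subsequence from series $g_r$ such that $g_r(\zeta_{p^n})\to\varphi^n(u_n)$ for every $n$. Such a sequence converges in any case, because $W[[s-1]]$ is the inverse limit of the lattices $W[s]/(1+s+\dots+s^{p^n-1})\subset F_1\times\dots\times F_n$.)

The series $\partial\log g_u$ is integral. So $\Col(u)=\mu_{\log g_u}$ defines a $\Z_p$-linear map $\cU_\infty\to W[[\Z_p^\times]]$, which extends to
\[\Col\colon\cU_\infty\hatotimes\I\longrightarrow\widetilde\I[[\Z_p^\times]].\]
We also extend $u\mapsto\log g_u$ linearly to $\cU_\infty\otimes E_\nu$, so that $\nu(\Col(u))=\mu_{\log g_{\nu(u)}}$.

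Write $\HIw(M)=\varprojlim H^1(L_n,M)$, and let $z\in\HIw(\T^{\dagger,+}_\bxi)$. Restrict $z$ to the tower $(F_n)_{n\geq1}$, over which $\T^{\dagger,+}_\bxi$ is the trivial module $\I v$, and twist by $\cyc$. The result is a class $\mathbf u(z)\in\varprojlim H^1(F_n,\I(1))$. We can write $z=(z_n)_n\otimes\bxi^{-1}$ with $(z_n)_n\in\HIw(\T^{\dagger,+})$. By \eqref{xi}, the total twist from $(z_n)_n$ to $\mathbf u(z)$ is by $\Theta^{-1}$. If $\nu\in\fS$ has level $m$, then $\Theta_\nu$ is trivial over $F_m$, and therefore
\begin{equation}\label{layer}
\nu(\mathbf u(z))_n=u(\nu(z_n))\qquad(n\geq m).
\end{equation}
The valuation of $\mathbf u(z)_n$, defined by \eqref{kummer}, is an element of $\I$ independent of $n$. It vanishes by \eqref{layer}, Lemma \ref{logs}(1) and \eqref{density}. Hence $\mathbf u(z)\in\cU_\infty\hatotimes\I$.

\begin{definition}
The \emph{big Perrin-Riou map} $\mathcal L\colon\HIw(\T^{\dagger,+}_\bxi)\to\widetilde\I[[\Z_p^\times]]$ is given by $\mathcal L(z)=\Omega\cdot\Col(\mathbf u(z))$.
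\end{definition}

\section{The algebraic $p$-adic $L$-function}

\subsection{CM points}
Let $\varsigma\in\widehat B^\times$ define a Heegner point of conductor $c$, and satisfy
\begin{equation}\label{diag}
\varsigma_p^{-1}a\,\varsigma_p=\smallmat{a_\p}00{a_{\bar\p}}\qquad(a\in K\otimes\Q_p).
\end{equation}
The elements $\xi^{(n)}$ of \cite[\S4.1]{LMW} are $\varsigma\smallmat{p^n}101$ for such a $\varsigma$. Choose integral ideals $\fa=a\widehat{\mathcal O}_c\cap K$ representing $\Pic(\mathcal O_c)$, with $a\in\widehat K^\times$ and $a_p=1$. Put $\sigma_\fa=\rec(a)^{-1}$ and $\mathbf n(y)=\smallmat1y01$, and define
\[P_n=\bigl[\varsigma\smallmat{p^n}101\bigr],\qquad x(\fa)=[a^{-1}\varsigma],\qquad x(\fa)\star\mathbf n(y)=[a^{-1}\varsigma\,\mathbf n(y)].\]
By \eqref{shimura} and \eqref{diag},
\begin{equation}\label{frob}
\varphi^n\sigma_\fa P_n=\bigl[a^{-1}\varsigma\smallmat{p^{-n}}001\smallmat{p^n}101\bigr]=x(\fa)\star\mathbf n(p^{-n}).
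\end{equation}
For $b=1+jp^n$ we have $\smallmat b001\smallmat{p^{n+m}}101\smallmat{b^{-1}}001=\smallmat{p^n}101\smallmat{p^m}j01$. So on $X_m$, for $n\geq m$,
\begin{equation}\label{trace}
\sum_{j=0}^{p^m-1}\sigma_{1+jp^n}P_{n+m}=U_p^mP_n.
\end{equation}

\subsection{Big Heegner points}
We recall the construction of \cite{How,LV}. For $n\geq m$ the point $P_n\in X_m$ is rational over $H_{cp^n}(\zeta_{p^m})$. Let $e$ be the projector onto the part of the ordinary summand where the diamond operators of $\mu_{p-1}$ act trivially. Form the twisted trace $\sum_\sigma\Theta^{-1}(\sigma)\,\sigma(eP_{n+m})$ on $J_m$, where $\sigma$ runs over lifts of $\Gal(H_{cp^{n+m}}/H_{cp^n})$. Its twisted Kummer class lies in $H^1(H_{cp^n},\Ta_p(J_m)^{\mathrm{ord}}\otimes\Theta^{-1})$ and restricts to the usual Kummer class over $H_{cp^n}(\zeta_{p^m})$. Multiplying by $U_p^{-n-m}$ and passing to the limit over $m$ gives $\fX_n\in H^1(H_{cp^n},\T^\dagger)$.

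The classes $\fX_n$ are compatible under corestriction. The system $\fX=(\fX_n)_n$ satisfies Greenberg's condition above $p$: for $\sigma\in G_K$, the localization $\res(\sigma\fX)$ lies in the submodule $\HIw(\T^{\dagger,+})$ of $\HIw(\T^\dagger)$. See \cite[Proposition 2.4.5]{How}, \cite[\S10]{LV} and \cite[Proposition 4.5]{CW}; the restrictions made there concern only places away from $p$. Put $\fX_\bxi=\fX\otimes\bxi^{-1}$ and $\mathfrak Z_\bxi=\cor_{H_c/K}\fX_\bxi$.

Let $\nu\in\fS$ have level $m\leq n$. The elements $\sigma_{1+jp^n}$ in \eqref{trace} represent $\Gal(H_{cp^{n+m}}/H_{cp^n})$, and $\Theta_\nu$ is trivial on them. Hence, over $H_{cp^n}(\zeta_{p^n})$,
\begin{equation}\label{heegner}
\nu(\sigma\fX_n)=\Theta_\nu(\sigma)^{-1}\nu(\mathbf a_p)^{-n}\Kum_\nu(\sigma P_n)\qquad(\sigma\in G_K),
\end{equation}
where the conjugate $\sigma P_n$ is taken on $X_m$.

\subsection{The algebraic $p$-adic $L$-function}
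Put $\mathbf u_\fa=\mathbf u(\res(\sigma_\fa\fX_\bxi))\in\cU_\infty\hatotimes\I$.

\begin{definition}\label{alg}
The \emph{algebraic $p$-adic $L$-function} is the image of $\mathfrak Z_\bxi$ under the semi-local Perrin-Riou map at $\p$:
\[\Lalg=\sum_\fa\mathcal L(\res(\sigma_\fa\fX_\bxi))\,\sigma_\fa^{-1}=\sum_\fa\Omega\Col(\mathbf u_\fa)\,\sigma_\fa^{-1}\in\widetilde\I[[\widetilde\Gamma_\infty]].\]
\end{definition}

The rest of this section checks that this is the element defined in \cite{LMW}. Let $\nu\in\fS$ have level $m$. Let $\hat\phi\colon\widetilde\Gamma_\infty\to E^\times$, with $E/E_\nu$ finite, be the avatar of a Hecke character $\phi$ of type $(1,-1)$ whose component $\phi_\p$ has conductor $p^n$, $n\geq m$. Thus $\hat\phi(\rec_\p(b))=b\,\phi_\p(b)$ for $b\in\Q_p^\times$. Put
\[\mathfrak g(\phi_\p)=\sum_{b\in(\Z/p^n\Z)^\times}\phi_\p(b)\zeta_{p^n}^b,\qquad\epsilon(\phi)=\mathfrak g(\phi_\p^{-1})\phi_\p(-p^n),\]
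and let $z_{\nu,\phi}\in H^1(K_\p,\T^{\dagger,+}_{\bxi,\nu}(\hat\phi))$ be the localized specialization of $\mathfrak Z_\bxi$.

\begin{proposition}\label{interp}
In $F_n\otimes E$ we have
$\Lalg(\nu,\hat\phi^{-1})=w_c\,\epsilon(\phi)\,\Psi_\nu(\varphi)^{-n}\,\omega_\I(\log z_{\nu,\phi})$.
\end{proposition}

\begin{proof}
By \eqref{xi}, the character $\tau=\hat\phi\,\bxi_\nu^{-1}$ satisfies $(\tau\Theta_\nu)(\sigma_b)=\phi_\p(b)$, so it factors through $\Gal(H_{cp^n}/K)$. Over $H_{cp^n}$, the specialization of $\mathfrak Z_\bxi$ is $\sum_\sigma\tau(\sigma)\nu(\sigma\fX_n)$, summed over this group. Each $\sigma$ can be written in $w_c$ ways as $\sigma_b\sigma_\fa$ with $b\in(\Z/p^n\Z)^\times$. Inertia acts on $\T_\nu^{\dagger,+}$ by $\cyc\Theta_\nu$, so \eqref{layer} and Lemma \ref{logs}(1) give $\log z_{\nu,\phi}=\ell v$, where
\[w_c\,\ell=\sum_\fa\hat\phi(\sigma_\fa)\ell_\fa,\qquad\ell_\fa=\sum_b\phi_\p(b)\,\sigma_b\log\nu(\mathbf u_\fa)_n.\]
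Apply $\sum_b\phi_\p(b)\sigma_b$ to \eqref{fourier} with $h=\log g_{\nu(\mathbf u_\fa)}$. The trace term disappears because $\phi_\p$ is primitive. By \eqref{coleman} we get
\[\mathfrak g(\phi_\p)\int_{\Z_p^\times}y^{-1}\phi_\p^{-1}(y)\,d\mu_h(y)=\varphi^n(\ell_\fa).\]
Summing over $\fa$ gives $\Lalg(\nu,\hat\phi^{-1})=w_c\,\mathfrak g(\phi_\p)^{-1}\nu(\Omega)\varphi^n(\ell)$. Since $\ell v$ is $G_{\Q_p}$-invariant, $\varphi(\ell)=(\Psi_\nu\hat\phi)(\varphi)^{-1}\ell$. Finally $\mathfrak g(\phi_\p)^{-1}\hat\phi(\varphi)^{-n}=\mathfrak g(\phi_\p)^{-1}p^n\phi_\p(p^n)=\epsilon(\phi)$.
\end{proof}

With $w_c=1$, this is the interpolation formula that comes with the definition of $\Lalg$ in \cite[\S\S3.7, 4.4]{LMW}. By Weierstrass preparation and \eqref{density} these values determine the element, so the two definitions agree.

\section{Integration on a Serre--Tate disc}

Fix $\fa$ and put $x=x(\fa)$. We lift CM points to tame level $V_1(N^+)$ by means of their adelic representatives.

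\begin{lemma}\label{disc}
There are a Serre--Tate coordinate $s$ at $x$ and compatible morphisms $j\colon\Spec W[[s-1]]\to\mathcal Y_m$, for $m\geq1$, such that
\[j(\zeta_{p^n}^b)=x\star\mathbf n(b/p^n)\qquad(n\geq0,\ b\in\Z_p).\]
In particular $x=j(1)$ lies in $\mathcal Y_m(W)$.
\end{lemma}

\begin{proof}
This is standard (\emph{cf.} \cite[Lemma 3.2]{CH}). Let $A$ be the surface attached to $x$. It has complex multiplication, hence good reduction $\bar A$ over a finite extension of $W$. By \eqref{diag}, the action of $\mathcal O_K\otimes\Z_p$ splits $\mathcal G_A$ into a connected factor with Tate module $\Z_pe_1$ and an \'etale factor with Tate module $\Z_pe_2$. Identify $\mathcal G_A$ with $\mu_{p^\infty}\times\Q_p/\Z_p$ by $e_1\mapsto(\zeta_{p^r})_r$ and $e_2\mapsto1$.

By the Serre--Tate theorem \cite[Theorems 1.2.1, 2.1]{Katz} and Morita equivalence, deformations of $\bar A$ with its $\mathcal O_B$-action and tame level are the same as extensions of $\Q_p/\Z_p$ by $\mu_{p^\infty}$. These are classified by $s\in\widehat{\mathbb G}_m$, the extension with parameter $s$ being
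\[\mathcal G_s=(\widehat{\mathbb G}_m\times\Q_p)/\Z_p\cdot(s,1).\]
So $W[[s-1]]$ is the completed local ring of $\mathcal X_{0/W}$ at $\bar A$, and the inclusions $\mu_{p^m}\subset\mathcal G_s$ define $j$.

Let $A'$ be the surface obtained from $A$ by replacing the lattice $\Z_pe_1+\Z_pe_2$ with $\Z_pe_1+p^n\Z_pe_2$. Then $\mathcal G_{A'}=\mu_{p^\infty}\times\Q_p/p^n\Z_p$. Let $A_b$ be the quotient of $A'$ by the $\mathcal O_B$-stable subgroup corresponding to the finite \'etale subgroup of $\mathcal G_{A'}$ generated by $(\zeta_{p^n}^b,1)$. The special fiber of this subgroup does not depend on $b$, and $A_0=A$. Hence $A_b$ is the deformation of $\bar A$ with parameter $\zeta_{p^n}^b$. Its lattice has basis $e_1$, $bp^{-n}e_1+e_2$, and $\beta(\zeta_{p^m})=p^{-m}e_1$. By \S\ref{moduli} this is the point $x\star\mathbf n(b/p^n)$.
\end{proof}

\begin{lemma}\label{tiny}
Let $\omega\in H^0(Y_{m/F},\Omega^1)$. There is $h\in F[[s-1]]$ such that $dh=j^*\omega$, the coefficients of $\partial h$ are bounded, and
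\[\log_\omega\bigl(j(s)-x\bigr)=h(s)\qquad\text{for }|s-1|<1.\]
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the N\'eron model of $J'_m$ over $W$. Since $\mathcal Y_{m/W}$ is smooth, the N\'eron mapping property extends $y\mapsto y-x$ to a morphism $\mathcal Y_{m/W}\to\mathcal J$. It sends the section $x$ to zero. Its composite with $j$ therefore lands in the formal group of $\mathcal J$, and is given by series $f_1,\dots,f_d\in(s-1)W[[s-1]]$. View $\omega$ as an invariant differential on $J'_m$. On the formal group, $\log_\omega$ is the formal primitive of $\omega$, which converges on the open unit polydisc. Take $h=\log_\omega(f_1,\dots,f_d)$. Then $dh=j^*\omega$, and $\partial h$ is bounded because a non-zero multiple of $\omega$ extends to $\mathcal J$.
\end{proof}

\section{Reciprocity laws}

\subsection{Analytic $p$-adic $L$-function}
Put $\mathrm N(\fa)=c^{-1}\#(\mathcal O_c/\fa)$ and
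\[r_\fa=\mathrm N(\fa)^{-1}\sqrt{-D_K}^{\,-1}\in\Z_p^\times,\qquad C_\fa=(\bxi\Theta)(\sigma_\fa^{-1})\in\I^\times.\]
The element $C_\fa$ is written $\boldsymbol\chi^{-1}\bxi(\fa)$ in \cite{LMW}. Serre--Tate coordinates at $x(\fa)$ depend on choices of bases, and they are the powers of $s$ with exponent in $\Z_p^\times$. The coordinate $t$ of \cite[\S6.1]{LMW}, which follows \cite{CH,BCK}, is the one with $t(x(\fa)\star\mathbf n(b/p^n))=\zeta_{p^n}^{-br_\fa}$. By Lemma \ref{disc} it is
\begin{equation}\label{ts}
t=s^{-r_\fa}.
\end{equation}

For $\nu\in\fS$, the Serre--Tate expansion of $\mathcal F_\nu$ at $x(\fa)$ is given by $j^*\omega_\nu=\mathcal F_\nu(t)\,dt/t$. It is bounded by Lemma \ref{tiny}. Let $\mu_{\fa,\nu}$ be the restriction to $\Z_p^\times$ of the measure $\mu$ defined by $\int_{\Z_p}t^y\,d\mu(y)=\mathcal F_\nu(t^{r_\fa})$; this restriction corresponds to $p$-depletion. Let $\mu_\fa\in\widetilde\I[[\Z_p^\times]]$ be the measure with $\nu(\mu_\fa)=\mu_{\fa,\nu}$ for all $\nu\in\fS$. It is unique by \eqref{density}. It is constructed in \cite{LMW2} and denoted $\mu_{\omega_\I,\fa}$ in \cite{LMW}; its existence also follows from Proposition \ref{key} below.

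\begin{definition}\label{an}
The \emph{analytic $p$-adic $L$-function} is
\[\Lan=\sum_\fa C_\fa\,\mathrm N(\fa)^{-1}\mu_\fa\,\sigma_\fa^{-1}\in\widetilde\I[[\widetilde\Gamma_\infty]].\]
\end{definition}

\subsection{Weight $2$ specializations}

\begin{proposition}\label{key}
For every $\fa$ and every $\nu\in\fS$ we have
\[\nu\bigl(\Omega\Col(\mathbf u_\fa)\bigr)=-r_\fa\,\nu(C_\fa)\,\sigma_{-1}\,\mu_{\fa,\nu},\]
where $\sigma_{-1}$ acts on measures by push-forward along $y\mapsto-y$.
\end{proposition}

\begin{proof}
Let $\nu$ have level $m$, and write $u=\nu(\mathbf u_\fa)$, $\alpha=\nu(\mathbf a_p)$, $C=\nu(C_\fa)$ and $x=x(\fa)$. Put $h_1=\nu(\Omega)\log g_u$, so that the left side is $\mu_{h_1}$. Let $h_2$ be the primitive of $j^*\omega_\nu$ given by Lemma \ref{tiny}, extended $E_\nu$-linearly.

Let $n\geq m$. We have $\sigma_\fa\fX_\bxi=\bxi(\sigma_\fa)^{-1}(\sigma_\fa\fX)\otimes\bxi^{-1}$. So \eqref{layer}, \eqref{heegner} and Lemma \ref{logs}(2), with $L=L_n(\zeta_{p^n})$, give
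\[\nu(\Omega)\log u_n=C\alpha^{-n}\log_\nu(\sigma_\fa P_n).\]
As $\varphi$ fixes $\zeta_{p^m}$, it acts in the same way on $X_m$ and $Y_m$, and it commutes with $\log_\nu$. Therefore
\begin{align*}
h_1(\zeta_{p^n})&=\nu(\Omega)\,\varphi^n(\log u_n)&&\text{by \eqref{coleman}}\\
&=\alpha^n\varphi^n\bigl(\nu(\Omega)\log u_n\bigr)&&\text{by \eqref{period}}\\
&=C\log_\nu(\varphi^n\sigma_\fa P_n)\\
&=C\log_\nu\bigl(j(\zeta_{p^n})\bigr)&&\text{by \eqref{frob} and Lemma \ref{disc}}\\
&=C\,h_2(\zeta_{p^n})+C\log_\nu(x)&&\text{by Lemma \ref{tiny}.}
\end{align*}
The last term lies in $F\otimes E_\nu$, because $x\in Y_m(F)$. Lemma \ref{deplete}, applied to $h_1-Ch_2$, now gives $\mu_{h_1}=C\mu_{h_2}$. By \eqref{ts} we have $\partial h_2=-r_\fa\mathcal F_\nu(s^{-r_\fa})$, and so $\mu_{h_2}=-r_\fa\,\sigma_{-1}\,\mu_{\fa,\nu}$.
\end{proof}

\subsection{Reciprocity law}

\begin{theorem}\label{main}
The measures $\mu_\fa$ exist, and in $\widetilde\I[[\widetilde\Gamma_\infty]]$ we have
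\[\Lalg=-\frac{\sigma_{-1,\p}}{\sqrt{-D_K}}\cdot\Lan.\]
\end{theorem}

\begin{proof}
By Proposition \ref{key}, the $\widetilde\I$-valued measure $-r_\fa^{-1}C_\fa^{-1}\sigma_{-1}\,\Omega\Col(\mathbf u_\fa)$ specializes to $\mu_{\fa,\nu}$ at every $\nu\in\fS$. So it is $\mu_\fa$, that is,
\[\Omega\Col(\mathbf u_\fa)=-\frac{\sigma_{-1}}{\sqrt{-D_K}}\,C_\fa\,\mathrm N(\fa)^{-1}\mu_\fa.\]
Multiply by $\sigma_\fa^{-1}$ and sum over $\fa$.
\end{proof}

\begin{remark}\label{sign}
For $\phi$ of type $(1,-1)$ we have $\hat\phi^{-1}(\sigma_{-1,\p})=-\phi_\p(-1)$. Theorem \ref{main} is thus equivalent to the equalities
\[\Lalg(\nu,\hat\phi^{-1})=\frac{\phi_\p(-1)}{\sqrt{-D_K}}\,\Lan(\nu,\hat\phi^{-1})\]
for all $(\nu,\phi)$ as in Proposition \ref{interp}. These are the equalities of \cite[Proposition 6.2]{LMW}, and \cite[Theorem 6.3]{LMW} is their interpolation. The symbol $\sigma_{-1,\p}$ in that theorem must therefore be read as the element with values $\phi_\p(-1)$, which is the negative of the group-like element $\rec_\p(-1)$.
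\end{remark}

\end{document}
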